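\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}\,}
\title{\bf\large Condensation and the dimensionality of space at large $N$
in the Lorentzian type IIB matrix model with infrared cutoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Simulations of a simplified Lorentzian type IIB matrix model, with
infrared cutoffs on the $2p$-th power of the matrices, suggested that
three spatial directions become large for a range of $p$. We study this
question analytically. For every $1\le p<2$ and a sufficiently large
temporal cutoff, we prove that the spatial matrices develop a condensate
at large $N$, which solves a variational problem. For $1\le p\le4/3$ we
solve this problem by a new sharp matrix inequality. The condensate
consists of the three Pauli matrices, so that SO(9) is spontaneously
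broken with exactly three large directions, and $p$ affects only the
scale of the condensate. This universality does not extend over the
whole range. We prove that there are more than three large directions
for $p>2/\log_2(12/5)=1.5835\ldots$, and nine for $1.99\le p<2$.
\end{abstract}

\section{Introduction}

The type IIB matrix model \cite{IKKT} was proposed as a nonperturbative
definition of superstring theory, in which the number of large
dimensions is a dynamical question. Kim, Nishimura and Tsuchiya
\cite{KNT} simulated its Lorentzian version with infrared (IR) cutoffs,
replacing the phase factor $e^{iS_{\rm b}}$ by a constraint on the
bosonic action $S_{\rm b}$. They found that three of the nine spatial
directions become large. The same was found with larger matrices in two
simplified models \cite{VDM,bos}.

Ito, Nishimura and Tsuchiya \cite{INT} asked whether this depends on the
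form of the cutoffs, which they placed on the $2p$-th power of the
matrices. Their simulations of the model of ref.~\cite{VDM} with
$N\le256$ gave three dimensions for $1\le p\le1.5$, and $p$-independent
results for $1.3\le p\le1.5$. At $p=2$ they saw five dimensions but no
large-$N$ scaling. They concluded that there is a range of $p$ with a
universal large-$N$ limit, in which space is three-dimensional.

Aoki et al.\ \cite{Aoki} later found numerically that the large
directions are described essentially by the Pauli matrices, and
attributed this to the replacement of $e^{iS_{\rm b}}$. Recent work
therefore keeps the phase and uses the complex Langevin method
\cite{CL}. For the model with the constraint, the explanation given in
refs.~\cite{KNT,Aoki} is that the system tends to maximize the squared
spatial commutators. At $p=1$ the maximum is known to be attained by the
Pauli matrices, by an inequality of Ge, Xu, You and Zhou \cite{Ge}. To
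our knowledge, it has not been shown that the maximum dominates the
integral in spite of an entropy of order $N^2$, and the maximum has not
been determined for any $1<p<2$.

In this paper we address both points for the model of ref.~\cite{INT}.
We prove that for all $1\le p<2$ the constraint is met by a condensate
of low rank, which maximizes the squared commutators at fixed value of
the cutoff function. The mechanism is similar to the localization caused
by two constraints in ref.~\cite{Chatterjee}, and to the large
deviations of traces of Wigner matrices studied by Augeri \cite{Augeri}.
From the latter we take the idea of producing the deviation by a shift
of low rank. We then determine the maximum for $1\le p\le4/3$. This
establishes at $N=\infty$ a range of $p$ with a universal
three-dimensional limit, and gives that limit explicitly. We also prove
that more than three dimensions appear for $1.5835\ldots<p<2$, although
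the condensate scales with $N$ in the same way there.

Our results concern the matrices as a whole and not their time slices.
The dimensionality for $4/3<p\le1.5835\ldots$, which includes the
simulated values $p=1.4$ and $1.5$, is reduced to the variational
problem but is not determined.

In section \ref{sec:model} we define the model and state the result on
condensation. Section \ref{sec:univ} treats $p\le4/3$, and section
\ref{sec:large} treats larger $p$. The condensation is proved in section
\ref{sec:proof}, using estimates from appendix \ref{sec:app}. Section
\ref{sec:sum} contains a summary.

\section{The simplified model and its condensate}
\label{sec:model}

Let $A=(A_1,\dots,A_9)$ be traceless Hermitian $N\times N$ matrices, and
let $A_0={\rm diag}(\alpha_1,\dots,\alpha_N)$ with
$\alpha_1<\dots<\alpha_N$ and $\sum_a\alpha_a=0$. With
$F_{\mu\nu}=i[A_\mu,A_\nu]$, the bosonic action is proportional to
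$F-K_\alpha$, where
\begin{equation}
F(A)=\sum_{i,j}\Tr F_{ij}^2\ ,\qquad
K_\alpha(A)=2\sum_i\Tr F_{0i}^2
=2\sum_{i,a,b}(\alpha_a-\alpha_b)^2|(A_i)_{ab}|^2\ .
\end{equation}
We denote the eigenvalues of $Q=\sum_iA_i^2$ by $q_1\ge q_2\ge\cdots$.
The quantity $\|A\|_r=(\Tr Q^{r/2})^{1/r}$ is the Schatten $r$-norm of
the $9N\times N$ matrix obtained by stacking the $A_i$. The partition
function is
\begin{equation}
Z=\int dA\,d\alpha\,\Delta(\alpha)^\beta\,
\delta(F-K_\alpha)\,\delta(\Tr Q^p-N)\,
\theta\Big(N\kappa^p-\sum_a|\alpha_a|^{2p}\Big)\ ,
\label{Z}
\end{equation}
where $\Delta(\alpha)=\prod_{a>b}(\alpha_a-\alpha_b)$. The model of
ref.~\cite{INT} has $\beta=18$; its constraints were implemented there
by steep potentials. Everything below holds also for $\beta=2$, which
corresponds to omitting the fermions. We fix $1\le p<2$ and set
\begin{equation}
s=\frac2p-1\in(0,1]\ .
\end{equation}
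The letters $c$ and $C$ denote positive constants independent of $N$.

As an order parameter we use the positive semi-definite tensor
\begin{equation}
U_{ij}(A)=\frac1N\sum_k\Tr F_{ik}F_{jk}\ ,\qquad \tr U=\frac FN\ ,
\end{equation}
with eigenvalues $\lambda_1\ge\dots\ge\lambda_9$. It is gauge invariant
and requires no choice of block size. If SO(9) is unbroken, the
$\lambda_i$ coincide at large $N$. H\"older's inequality gives
\begin{equation}
N|U_{ij}(A)-U_{ij}(A')|\le C(\|A\|_4+\|A'\|_4)^3\|A-A'\|_4\ .
\label{cont}
\end{equation}
Also $\Tr F_{ij}^2=4\Tr A_i^2A_j^2-\Tr\{A_i,A_j\}^2$. Hence, if only $d$
of the matrices are nonzero,
\begin{equation}
F\le4\Big(\Tr Q^2-\sum_i\Tr A_i^4\Big)
\le4\Big(1-\frac1d\Big)\Tr Q^2\ .
\label{cliff}
\end{equation}
In particular, the constant
\begin{equation}
C_p=\sup_A\frac{F(A)}{\|A\|_{2p}^4}
\label{var}
\end{equation}
is finite. The supremum is over nine Hermitian matrices of any size,
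with no condition on the trace.

We also need the reference measure $P_0$, in which the constraint
$F=K_\alpha$ is absent. Under $P_0$, the matrices $A$ have the weight
$\delta(\Tr Q^p-N)$, and an independent ordered traceless vector
$\omega$ has the weight
$\Delta(\omega)^\beta\delta(\sum_a|\omega_a|^{2p}-N)$. Let $m$ be the
mean of $\frac1N\Tr Q$, and let $v$ and $f$ be the medians of
$\frac1N\sum_a\omega_a^2$ and $F/N$. These numbers depend on $N$, and we
show in appendix \ref{sec:app} that $c\le m,v\le1$ and $f\le C$. Define
\begin{equation}
\kappa_0=\limsup_{N\to\infty}\frac{f}{4mv}<\infty\ ,\qquad
E=4\kappa mv-f\ .
\end{equation}
We allow $\kappa$ to be fixed or to grow with $N$, subject to
\begin{equation}
\liminf_{N\to\infty}\kappa>\kappa_0\ ,\qquad
\kappa=O(N^a)\quad\mbox{for some }a<s\ .
\label{range}
\end{equation}
Then $E$ is of order $\kappa$. It is the amount by which typical
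configurations of $P_0$, with $\alpha=\sqrt\kappa\,\omega$, miss the
constraint $F/N=K_\alpha/N$.

\medskip\noindent{\bf Result 1.}
{\it Assume $1\le p<2$ and \eqref{range}. In the model \eqref{Z}, with
probability tending to one, there are Hermitian matrices
$S=(S_1,\dots,S_9)$ such that $A_i-S_i$ has operator norm $O(\log N)$
and}
\begin{equation}
U(A)=\frac f9\,{\bf 1}+U(S)+o(E)\ ,\qquad
\frac{F(S)}{NE}=1+o(1)\ ,\qquad
\frac{F(S)}{\|S\|_{2p}^4}=C_p-o(1)\ .
\label{cond}
\end{equation}

We call $S$ the condensate. By the dimensionality of space we mean the
number of the ratios
\begin{equation}
u_i=\frac{\lambda_i-f/9}{E}
\end{equation}
that do not tend to zero. Their sum tends to one.

\section{Universality and three dimensions for $1\le p\le4/3$}
\label{sec:univ}

\noindent{\bf Result 2.}
{\it For $1\le p\le4/3$, any nine Hermitian matrices satisfy
\begin{equation}
F(A)\le\frac83\,2^{-s}\,(\Tr Q^p)^{2/p}\ .
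\label{ineq}
\end{equation}
Equality holds if and only if, up to a unitary transformation and a
rotation, $A_i=R\,\sigma_i\oplus0$ for $i\le3$ and $A_i=0$ for $i\ge4$.
Under \eqref{range}, the configurations of the model \eqref{Z} satisfy,
up to the same transformations and with probability tending to one,
\begin{equation}
\frac{A_i}{R}=
\begin{cases}\sigma_i\oplus0+o(1)&(i\le3)\\ o(1)&(i\ge4)\end{cases}
\qquad\mbox{with}\qquad R=\Big(\frac{NE}{48}\Big)^{1/4}
\label{pauli}
\end{equation}
in operator norm. Moreover $u_1,u_2,u_3\to\frac13$ and
$u_4,\dots,u_9\to0$.}
\medskip

Thus $p$, $\kappa$ and $\beta$ enter \eqref{pauli} only through the
scale $R$. At $p=1$ the scale is explicit as well. There $m=v=1$, and
$A$ is a normalized Gaussian under $P_0$, so that the planar
contractions give $f\to72\cdot2/81=16/9$. For fixed
$\kappa>\kappa_0=4/9$ we obtain
\begin{equation}
\lambda_{1},\lambda_2,\lambda_3\to
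\frac{16}{81}+\frac43\Big(\kappa-\frac49\Big)\ ,\qquad
\lambda_4,\dots,\lambda_9\to\frac{16}{81}\ .
\end{equation}

The case $p=1$ of \eqref{ineq} is the inequality of ref.~\cite{Ge},
which holds for any number of matrices. For $1<p\le4/3$ the number
matters. The $d$ matrices $|0\rangle\langle i|+|i\rangle\langle0|$ give
the ratio $2d(d-1)/(d^p+d)^{2/p}$, which tends to $2$ and violates
\eqref{ineq} at large $d$. We use a different method from
ref.~\cite{Ge}, based on the equation satisfied by a maximizer.

\subsection{An inequality satisfied by maximizers}

In this subsection $1\le p<2$ is arbitrary. We regard matrices as
operators on $\ell^2$, and admit all self-adjoint operators with
$\Tr Q^p<\infty$. Suppose that $\Tr Q^p=1$ and that $Q$ is diagonal with
decreasing entries. Then $\sum_{b>k}q_b^2\le q_k^{2-p}\le k^{-s}$, so
that $A$ differs from its upper left $k\times k$ block by $O(k^{-s/4})$
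in the norm $\|\cdot\|_4$. Such $A$ therefore form a relatively compact
set in this norm, and $\Tr Q^p$ cannot increase in a limit. By
\eqref{cont}, admitting operators does not change $C_p$, and every
normalized maximizing sequence has a subsequence that converges, up to
unitary transformations, to a maximizer. The statements about the model
in Result 2 thus follow from Result 1 and $F(\sigma)=48$, once the
maximizers are known.

Take a maximizer, rescale it so that $q_1=1$, and put
\begin{equation}
n=\Tr Q^p\ge1\ ,\qquad \mu=\frac{F}{2n}\ .
\end{equation}
Its ratio in \eqref{var} is $2\mu n^{-s}$. Comparison with the Pauli
matrices, together with \eqref{cliff}, gives
\begin{equation}
\frac23\le\frac43\Big(\frac n2\Big)^s\le\mu\le\frac{16}9\ .
\label{hyp}
\end{equation}
Stationarity of the ratio reads
$\sum_j[A_j,[A_j,A_i]]=\mu\{Q^{p-1},A_i\}$, or equivalently
\begin{equation}
2\sum_jA_j[A_j,A_i]=[Q,A_i]+\mu\{Q^{p-1},A_i\}\ .
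\end{equation}
Let $|b\rangle$ be the eigenvectors of $Q$. Applying this equation to
$|1\rangle$, we find for the vectors $\phi_i=A_i|1\rangle$ and
$\chi_{ji}=\frac12[A_j,A_i]|1\rangle$ that
\begin{equation}
\sum_jA_j\chi_{ji}=D(Q)\phi_i\ ,\qquad
D(q)=\frac{q-1+\mu+\mu q^{p-1}}4\ .
\label{EL}
\end{equation}
Write $D_b=D(q_b)$ and $w_b=\sum_i|\langle b|\phi_i\rangle|^2$, so that
$\sum_bw_b=1$. The antisymmetry of $\chi$ and \eqref{EL} give
$\sum\|\chi_{ji}\|^2=\sum\langle\chi_{ji}|A_j\phi_i\rangle=\sum_bw_bD_b$.
For a diagonal operator $t$ with entries $0<t_b\le q_b^{-1/2}$, we get
\begin{equation}
\sum_{i,j}\|A_jt\phi_i-\chi_{ji}\|^2
=\sum_bw_b\,(t_b^2q_b-2t_bD_b+D_b)\ .
\label{square}
\end{equation}
Here only $q_b>0$ contribute, and $t\phi_i$ has finite norm because
$A_i^2\le Q$.

Since $\langle1|\chi_{ji}\rangle$ is imaginary, the left-hand side of
\eqref{square} is at least $\tr M^2$, where
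\begin{equation}
M=\sum_bM^{(b)}\ ,\qquad
M^{(b)}_{ij}=t_b\,{\rm Re}\,\langle\phi_j|b\rangle\langle b|\phi_i\rangle\ .
\end{equation}
The $9\times9$ matrix $M^{(b)}$ is positive semi-definite, with trace
$t_bw_b$ and rank at most two. The rank of $M^{(1)}$ is at most one,
because $\langle1|A_i|1\rangle$ is real. For a number $L>0$, define
$k_b$ by
\begin{equation}
2t_bk_b=t_b^2q_b-2t_bD_b+D_b+L\ .
\label{kdef}
\end{equation}
Then \eqref{square} implies $L+\tr M^2\le2\sum_bk_b\tr M^{(b)}$.

Let $\theta_1\ge\dots\ge\theta_9$ be the eigenvalues of $M$. The matrix
$M^{(1)}+\dots+M^{(b)}\le M$ has rank at most $2b-1$, so that its trace
is at most $\theta_1+\dots+\theta_{2b-1}$. Suppose that
$k_b\le\bar k_b$ with $\bar k_1\ge\bar k_2\ge\dots\ge0$. Summation by
parts gives
\[
\sum_bk_b\tr M^{(b)}\le\bar k_1\theta_1
+\sum_{b=2}^5\bar k_b(\theta_{2b-2}+\theta_{2b-1})\ .
\]
Using $2\bar k\theta-\theta^2\le\bar k^2$, we arrive at
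\begin{equation}
L\le\bar k_1^2+2\sum_{b=2}^5\bar k_b^2\ .
\label{key}
\end{equation}

\subsection{Determination of the maximizers}

Now let $p\le4/3$ and $L\le1/3$. Choose $t_b=(1+x)/2x$ with
$x=\sqrt{q_b}$. Then \eqref{kdef} becomes
\[
4k_b=1-\mu+x^2+\frac{4Lx-\mu(x^{2p-2}-x)}{1+x}\ ,
\]
and we claim that
\begin{equation}
4k_b\le1-\mu+(1+2L)\,q_b^{2/3}\ ,
\label{kbound}
\end{equation}
with equality for $b=1$. Since $4x/(1+x)\ge2x^{4/3}$ and
$x^{2p-2}\ge x^{2/3}\ge x$, it suffices to check this at $L=1/3$,
$p=4/3$ and $\mu=2/3$. With $x=y^3$, the right-hand side minus the
left-hand side is then
\[
\frac{y^2(1-y)}{3(1+y^3)}\,\big[y^3(1-y)^2+h(y)\big]\ ,\qquad
h(y)=2-4y+y^2+2y^5+3y^6\ .
\]
The function $h$ is convex on $[0,1]$, with $h(0.6)>0.25$ and
$|h'(0.6)|<0.11$. It is therefore positive there, which proves
\eqref{kbound}. We now distinguish three cases.

\paragraph{(i) The case $n>2$.}
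Put $\delta=n-2$. Since $s\ge1/2$, \eqref{hyp} gives
$\mu^2\ge\frac89(2+\delta)$. Take $L=1-\mu/2\in(0,1/3)$, so that
$k_1=L$. By \eqref{kbound} and Bernoulli's inequality,
\[
\frac{k_b}L\le1-\frac{3-\mu}{4-2\mu}(1-q_b^{2/3})
\le1-\frac54(1-q_b^{2/3})\le q_b^{5/6}\ .
\]
The numbers $\xi_b=q_b^{4/3}\le1$ satisfy
$\sum_{b\ge2}\xi_b\le1+\delta$. Hence
\[
\sum_{b\ge2}\xi_b^{5/4}\le1+\delta^{5/4}\le1+\frac{3\delta+\delta^2}4\ .
\]
The first step follows from convexity if $\delta\le1$, and from
$\xi_b^{5/4}\le\xi_b$ otherwise. The second is the weighted
arithmetic-geometric mean inequality. Thus \eqref{key} gives
$1/L\le(6+3\delta+\delta^2)/2$, that is,
$\mu\le2(4+3\delta+\delta^2)/(6+3\delta+\delta^2)$. This contradicts the
lower bound on $\mu$, because
\[
2(2+\delta)(6+3\delta+\delta^2)^2-9(4+3\delta+\delta^2)^2
=3\delta^2+12\delta^3+7\delta^4+2\delta^5>0\ .
\]

In the other two cases $n\le2$. We put $\rho=(n-1)^{1/p}\in[0,1]$ and
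take $L=1/3$. We have $(n/2)^s\ge(n/2)^{1/p}\ge(1+\rho)/2$, and the
$\ell^{4/3}$ norm is at most the $\ell^p$ norm. Therefore
\begin{equation}
\mu\ge\frac23(1+\rho)\ ,\qquad\sum_{b\ge2}q_b^{4/3}\le\rho^{4/3}\ .
\label{small}
\end{equation}

\paragraph{(ii) The case $\rho\le1/2$.}
We change $t_1$ to $5/6$, which gives
$4k_1=\frac{37}{15}-\frac45\mu$. By \eqref{kbound} and \eqref{small} we
may take the decreasing sequence
\[
4\bar k_1=\frac{29-8\rho}{15}\ ,\qquad
4\bar k_b=\frac{1-2\rho}3+\frac53q_b^{2/3}\quad(b\ge2)\ .
\]
The triangle inequality and the tangent bound
$\rho^{2/3}\le\frac3{25}+\frac{10}9\rho$ give
\[
4\Big(\sum_{b=2}^5\bar k_b^2\Big)^{1/2}
\le\frac{2-4\rho}3+\frac53\rho^{2/3}\le\frac{13}{15}+\frac{14}{27}\rho\ .
\]
Then \eqref{key} requires
\[
\frac{16}3\le\Big(\frac{29-8\rho}{15}\Big)^2
+2\Big(\frac{13}{15}+\frac{14}{27}\rho\Big)^2\ .
\]
The right-hand side is convex, and equals $5.24$ at $\rho=0$ and
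$5.313\ldots$ at $\rho=1/2$. This case is therefore impossible.

\paragraph{(iii) The case $1/2<\rho\le1$.}
Since $q_b\le\rho$ for $b\ge2$, we have
\begin{equation}
4k_b\le\frac53q_b^{2/3}-\frac{2\rho-1}3
\le\Big(\frac{q_b}\rho\Big)^{2/3}
\Big(\frac53\rho^{2/3}-\frac{2\rho-1}3\Big)
\le\Big(\frac{q_b}\rho\Big)^{2/3}\frac{8+4\rho}9\ ,
\label{case3}
\end{equation}
where we used $\rho^{2/3}\le(1+2\rho)/3$. Also
$4k_1=\frac83-\mu\le2-\frac23\rho$. Now \eqref{key} requires
\[
\frac{16}3\le\Big(2-\frac{2\rho}3\Big)^2
+2\Big(\frac{8+4\rho}9\Big)^2\ .
\]
The right-hand side is convex, and equals $425/81<16/3$ at $\rho=1/2$
and $16/3$ at $\rho=1$. Hence $\rho=1$ and $n=2$. We then have
$\mu\ge4/3$, and \eqref{key} and \eqref{kbound} give
\[
\frac{16}3\le\Big(\frac83-\mu\Big)^2
+2\sum_{b\ge2}\Big(\frac{5q_b^{2/3}-1}3\Big)_+^2\ .
\]
Each term of the sum is at most $\frac{16}9q_b^{4/3}$, with strict
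inequality for $0<q_b<1$. By \eqref{small}, this forces $\mu=4/3$,
$q_2=1$ and $q_3=0$.

Thus the maximizer consists of $2\times2$ matrices with $Q=1$ and
$F=16/3$, which proves \eqref{ineq}. Write
$A_i=a_i+\sum_kb_{ik}\sigma_k$ and $G=b^Tb$. Then $\tr G=1-|a|^2$ and
$F=8[(\tr G)^2-\tr G^2]\le\frac{16}3(\tr G)^2$. Hence $a=0$ and
$G=\frac13{\bf 1}_3$, which is the equality case in Result 2.

\section{More than three dimensions for larger $p$}
\label{sec:large}

The $2k+1$ gamma matrices of size $2^k$ saturate \eqref{cliff}. They
give
\begin{equation}
C_p\ge\frac{8k}{2k+1}\,2^{-ks}\qquad(k=1,2,3,4)\ .
\label{gamma}
\end{equation}
Five gamma matrices give a larger ratio than the Pauli matrices when
$2^s<6/5$, that is, for
\begin{equation}
p>p_*=\frac2{\log_2(12/5)}=1.5835\ldots\ .
\end{equation}

\noindent{\bf Result 3.}
{\it Assume \eqref{range}. With probability tending to one,
\begin{align}
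u_4+\dots+u_9&\ge\frac12\Big(1-\frac56\,2^s\Big)-o(1)
&&\mbox{for }p_*<p<2\ ,\\
u_9&\ge\frac12\Big(1-\frac{63}{64}\,16^s\Big)-o(1)
&&\mbox{for }1.99\le p<2\ .
\end{align}
Both constants are positive. The dimensionality thus exceeds three in
the first range, and equals nine in the second.}
\medskip

To prove this, let $C_p^{(d)}$ be the supremum \eqref{var} over $d$
matrices. Rotate the condensate so that $U(S)$ is diagonal with
decreasing entries. Dropping $S_{d+1},\dots,S_9$ does not increase
$\|S\|_{2p}$, and it lowers $F(S)$ by at most $2N\sum_{i>d}U_{ii}(S)$.
Result 1 therefore gives
\begin{equation}
\sum_{i>d}u_i\ge\frac12\Big(1-\frac{C_p^{(d)}}{C_p}\Big)-o(1)\ .
\end{equation}
The second claim follows from \eqref{gamma} with $k=4$, since
$C_p^{(8)}\le7/2$ by \eqref{cliff}. The first follows from \eqref{gamma}
with $k=2$, once we show that $C_p^{(3)}=\frac832^{-s}$ for $p\ge3/2$.

Consider a maximizer among three matrices. The lower bound in
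\eqref{hyp} still holds, and \eqref{cliff} gives $\mu\le4/3$. Since $M$
is now $3\times3$, \eqref{key} becomes $L\le\bar k_1^2+2\bar k_2^2$. With
$z=1-q_2$ we have
\[
\mu\ge\frac43\Big(1-\frac z2\Big)^{2-p}
\ge\frac43\sqrt{1-\frac z2}\ge\frac43-\frac25z\ .
\]
Choose $t_b=1$ and $L=1/3$. Using $q^{p-1}\ge q$ in \eqref{kdef}, we get
$4k_b\le\frac83-\mu-\frac12(3-\mu)(1-q_b)$. Therefore
\[
\frac{16}3\le\Big(\frac43+\frac25z\Big)^2
+2\Big(\frac43-\frac{13}{30}z\Big)^2
=\frac{16}3-\frac{56}{45}z+\frac{241}{450}z^2\ ,
\]
which forces $z=0$. Then $n\ge2$, and
$2\mu n^{-s}\le\frac832^{-s}$ as required.

\section{Proof of the condensation}
\label{sec:proof}

We now prove Result 1. Write $\alpha=\sqrt u\,\omega$ with
$\sum_a|\omega_a|^{2p}=N$. The measure for $u\in[0,\kappa]$ is
$u^{\nu-1}du$ with $\nu=(N-1)(2+\beta N)/4$. Integrating over $u$
removes $\delta(F-uK_\omega)$. The model is thus $P_0$ reweighted by
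\begin{equation}
W=\frac{g^{\nu-1}\,\theta(1-g)}{K_\omega}\ ,\qquad
g=\frac{F}{\kappa K_\omega}\ .
\label{W}
\end{equation}
We denote the average under $P_0$ by $\langle\cdot\rangle_0$, and set
\begin{equation}
\Lambda=\frac{9(N^2-1)}{2pN}\ ,\qquad
X=\Big(\frac{NE}{C_p}\Big)^{p/2}\ .
\end{equation}
Here $X$ is the least value of $\|S\|_{2p}^{2p}$ compatible with
$F(S)=NE$. By \eqref{range}, $cN^{p/2}\le X\le N^{1-c}$. We will see
that a condensate costs a factor $e^{-\Lambda X}$, whereas changing the
rest of the matrices costs $\exp(-N^{2-o(1)})$.

Call an event \emph{typical} if its $P_0$-probability tends to one, and
\emph{rare} if this probability is at most $\exp(-N^{2-o(1)})$. The
symbol $\ell_N$ stands for a fixed power of $\log N$, which may change
from line to line. We use the normalized norms
$|A|=(\frac1N\Tr Q^p)^{1/2p}$ and
$|\omega|=(\frac1N\sum_a|\omega_a|^{2p})^{1/2p}$, which dominate the
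normalized quadratic norms. Let $\gamma$ be the probability measure
proportional to $e^{-\Lambda\Tr Q^p}dA$. Under $\gamma$, the direction
$A/|A|$ is distributed by $P_0$. It is independent of $\Tr Q^p$, which
has a gamma distribution with mean $N$ and variance $O(1)$.

The following facts are proved in appendix \ref{sec:app}.
\begin{itemize}
\item[(a)] A function of $A$, or of $\omega$, with Lipschitz constant
$\ell_N$ for $|\cdot|$ is within $o(1)$ of its median outside a rare
event.
\item[(b)] Let $Y_r=q_1^p+\dots+q_r^p$. For $1\le r\le N$, $y>0$ and
$0<\eta\le1/16$,
\begin{equation}
P_0(Y_r\ge y)\le
\exp\Big(-(1-8\eta)\Lambda y+CNr\log\frac N{\eta r}\Big)\ .
\label{tail}
\end{equation}
\item[(c)] Typically $q_1\le C\log N$ and
$\sum_a(\omega_a-\bar\omega_a)^2=o(N)$, where $\bar\omega_a$ is the
point of $[-\log N,\log N]$ nearest to $\omega_a$. Also
$\langle K_\omega^{-2}\rangle_0\le N^C$.
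\end{itemize}

\subsection{Separation of the condensate}

First consider the temporal term. By SU($N$) invariance, the average of
$K_\zeta$ over $A$ is $4Nm\,{\rm Var}(\zeta)\,N^2/(N^2-1)$ for any fixed
vector $\zeta$, where ${\rm Var}(\zeta)$ is the variance of its
components. By (a) and (c), ${\rm Var}(\bar\omega)=v+o(1)$ outside a
rare event. The function $(K_{\bar\omega}/N)^{1/2}$ of $A$ has Lipschitz
constant $O(\log N)$, so that (a) gives
\begin{equation}
K_\omega\ge K_{\bar\omega}=N(4mv+o(1))
\qquad\mbox{outside a rare event.}
\label{K}
\end{equation}
Moreover
$K_\omega^{1/2}\le K_{\bar\omega}^{1/2}+K_{\omega-\bar\omega}^{1/2}$. By
(c) and Markov's inequality, $K_\omega=N(4mv+o(1))$ typically.

Next consider the spatial term. On the set of Hermitian matrices with
$q_1\le(\log N)^3$, each $U_{ij}$ has Lipschitz constant $\ell_N$.
Extend it from this set to a function $\tilde U_{ij}$ on all Hermitian
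matrices with the same Lipschitz constant. Typically $\tilde U=U$, and
the distribution of $U$ is SO(9) invariant. Hence (a) gives
\begin{equation}
\tilde U(A)=\frac f9\,{\bf 1}+o(1)\qquad\mbox{outside a rare event.}
\label{bulk}
\end{equation}

Let $r=\lceil X/(\log N)^2\rceil$, and let $P$ project onto the first
$r$ eigenvectors of $Q$. With $P^\perp=1-P$, put
\begin{equation}
S=PAP\ ,\qquad B=P^\perp AP^\perp\ ,\qquad V=A-S-B\ .
\end{equation}
Suppose that $Y_r\le2X$ and that \eqref{bulk} holds. Then
$q_r^p\le2(\log N)^2$, so that $B_i$ and $V_i$ have operator norm
$O(\log N)$. Since $A-B=AP+PAP^\perp$, we have
$|A-B|\le C(X/N)^{1/2p}\le N^{-c}$. Therefore
$U(B)=\tilde U(B)=\frac f9{\bf 1}+o(1)$. The $V_i$ have rank at most
$2r$, which gives $\|V\|_4^4\le N^{1-c}$, whereas
$\|S+B\|_4^4\le NE\ell_N$. Using \eqref{cont} and $U(S+B)=U(S)+U(B)$, we
obtain
\begin{equation}
U(A)=\frac f9\,{\bf 1}+U(S)+o(E)\ ,\qquad \|S\|_{2p}^{2p}\le Y_r\ .
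\label{split}
\end{equation}

\subsection{A lower bound on the partition function}

We show that
\begin{equation}
\langle W\rangle_0\ge e^{-(1+o(1))\Lambda X}\ .
\label{lower}
\end{equation}
Fix a small $\epsilon>0$. Choose matrices $\Sigma$ of a fixed size with
$F(\Sigma)=1$ and $\|\Sigma\|_{2p}^{2p}<(1+\epsilon)C_p^{-p/2}$. They
can be made traceless by appending the blocks
$-(\Tr\Sigma_i/k){\bf 1}_k$ with a large $k$. Draw $\omega$ from $P_0$
and $A'$ from $\gamma$. Place $\Sigma$ on indices with $|\omega_a|\le2$,
of which there are at least $3N/4$, and consider
\[
A^\tau=A'+\tau\Sigma\ ,\qquad
0\le\tau\le\tau_1=((1+\epsilon)NE)^{1/4}\ .
\]

With probability tending to one, $A'$ has $q_1\le C\log N$,
$F=N(f+o(1))$, $K_\omega=N(4mv+o(1))$ and $|A'|=1+o(1)$. We restrict
ourselves to this event. Deleting from $A'$ the rows and columns
occupied by $\Sigma$ changes it by matrices of bounded rank and operator
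norm at most $\ell_N$. After the deletion, $F$ and $\|\cdot\|_{2p}^{2p}$
are additive over the two blocks. Using \eqref{cont} and
$K_\omega(\tau\Sigma)=O(\tau^2)=o(N)$, we get, uniformly in $\tau$,
\begin{gather}
F(A^\tau)=Nf+\tau^4+o(NE)\ ,\quad
K_\omega(A^\tau)=N(4mv+o(1))\ ,\quad |A^\tau|=1+o(1)\ ,\nonumber\\
\|A^\tau\|_{2p}^{2p}-\|A'\|_{2p}^{2p}
\le\tau_1^{2p}\|\Sigma\|_{2p}^{2p}+\tau_1^{2p-1}\ell_N
\le(1+3\epsilon)X\ .
\label{cost}
\end{gather}

Evaluate $g$ at $A^\tau/|A^\tau|$. At $\tau=0$ it is $f/(f+E)+o(1)<1$,
and at $\tau=\tau_1$ it is $1+\epsilon E/(f+E)+o(1)>1$. Its derivative
in $\tau$ is bounded by a power of $N$. Hence $1-N^{-2}\le g\le1$ on a
set of $\tau$ of length at least $N^{-C}$, and on this set $W\ge c/N$.
Now write $\langle W\rangle_0$ as an integral over $\gamma$, shift the
integration variable by $\tau\Sigma$, and average over $\tau$. By
\eqref{cost}, the shift multiplies the density by at least
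$e^{-(1+3\epsilon)\Lambda X}$. Thus
$\langle W\rangle_0\ge N^{-C}e^{-(1+3\epsilon)\Lambda X}$, which proves
\eqref{lower}.

\subsection{The dominant configurations}

The probability of an event ${\cal E}$ in the model is
$\langle W1_{\cal E}\rangle_0/\langle W\rangle_0$. Since
$W\le1/K_\omega$, the numerator is at most $N^CP_0({\cal E})^{1/2}$ by
(c). As $\Lambda X\le CN^{2-c}$, \eqref{lower} shows that rare events
remain negligible in the model. We may therefore assume \eqref{K} and
\eqref{bulk}, and in particular $W\le1$.

For fixed $\epsilon>0$, two more events are negligible compared with
\eqref{lower}. On the event $g<1-\epsilon$ we have
$W\le e^{-c\epsilon N^2}$. The event $Y_r\ge(1+\epsilon)X$ has
$P_0$-probability at most $e^{-(1+\epsilon/2)\Lambda X}$, by
\eqref{tail} with a small fixed $\eta$, because
$Nr\log N=o(\Lambda X)$.

Hence, with probability tending to one, $g\ge1-o(1)$ and
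$Y_r\le(1+o(1))X$. By \eqref{K} and \eqref{split},
\[
F(S)=g\kappa K_\omega-Nf+o(NE)\ge(1-o(1))NE\ ,
\]
while
\[
F(S)\le C_p\|S\|_{2p}^4\le C_pY_r^{2/p}\le(1+o(1))NE\ .
\]
These two chains and \eqref{split} give \eqref{cond}. This completes the
proof of Result 1.

\section{Summary}
\label{sec:sum}

We have studied the simplified Lorentzian type IIB matrix model with
generalized IR cutoffs at large $N$. For $1\le p<2$ and $\kappa$ in the
range \eqref{range}, the constraint on the action is met by a condensate
that solves the variational problem \eqref{var}. For $1\le p\le4/3$ the
condensate is given by the Pauli matrices. This proves that a range of
$p$ with a universal three-dimensional limit exists, as inferred
numerically in ref.~\cite{INT}, and it derives a Pauli-matrix structure
of the kind observed in ref.~\cite{Aoki}. For $p_*<p<2$ the condensate
has the same size $(\kappa N)^{1/4}$ but extends in more directions. The
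dimensionality in this model therefore depends on the form of the
cutoff.

We have not determined the maximizer for $4/3<p<2$. We conjecture that
$C_p$ is the largest of the four values in \eqref{gamma}. The
dimensionality would then be $3$, $5$, $7$ and $9$, with jumps at
$p=p_*$, $1.819\ldots$ and $1.900\ldots$. The five directions seen in
ref.~\cite{INT} at $p=2$ with block size four may be the $4\times4$
gamma matrices, but our results do not apply at $p=2$.

We have also not computed the time dependence of the extent of space, in
terms of which universality was tested in ref.~\cite{INT}, nor included
the full Pfaffian. Finally, the proof relies on the positive weight in
\eqref{Z}. It does not apply to the models with the phase
$e^{iS_{\rm b}}$ studied in ref.~\cite{CL}.

\appendix
\section{Estimates for the reference measure}
\label{sec:app}

\paragraph{Proof of (a).}
We use the standard argument for uniformly convex potentials \cite{BL}.
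Both norms obey the Clarkson--McCarthy inequality \cite{Mc}
\[
\Big|\frac{x+y}2\Big|^{2p}+\Big|\frac{x-y}2\Big|^{2p}
\le\frac{|x|^{2p}+|y|^{2p}}2\ .
\]
The Pr\'ekopa--Leindler inequality states that
$h(\frac{x+y}2)^2\ge h_1(x)h_2(y)$ for nonnegative functions implies
$(\int h)^2\ge\int h_1\int h_2$. For sets $G_1,G_2$ at distance $d$, the
two inequalities give
$\gamma(G_1)\gamma(G_2)\le\exp(-2\Lambda N(d/2)^{2p})$. Given two
subsets of the unit sphere, thicken them radially by $1/N$. Their
$\gamma$-measures are then at least a constant times their
$P_0$-measures. It follows that a function with Lipschitz constant
$\ell$ deviates from its median by more than $\epsilon$ with probability
at most $C\exp(-cN^2(\epsilon/\ell)^{2p})$. Taking $\epsilon=1/\log N$
gives (a) for $A$. The same proof applies to $\omega$, since
$\Delta^\beta$ is homogeneous of degree of order $N^2$ and is
log-concave on the cone of ordered vectors.

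\paragraph{Proof of (b).}
We may assume $y\le N$ and $r<N/2$, since otherwise the bound is
trivial. Let ${\cal B}$ be the ball $\Tr Q^p\le N$, whose dimension is
${\cal N}=9(N^2-1)$. Fix a projector $P$ of rank $r$. The subspace $H$
of traceless matrices with $A=P^\perp AP^\perp$ has codimension
$k=9r(2N-r)$. Removing the off-diagonal blocks of $Q$ does not increase
$\Tr Q^p$, so that
\[
\|A\|_{2p}^{2p}\ge\|AP\|_{2p}^{2p}+\|P^\perp AP^\perp\|_{2p}^{2p}\ .
\]
On the part of ${\cal B}$ with $\|AP\|_{2p}^{2p}\ge y$, the last term is
at most $N-y$. Among parallel sections of a symmetric convex body, the
central one has the largest volume. Hence every section of this part
parallel to $H$ has volume at most
$(1-y/N)^{({\cal N}-k)/2p}\,{\rm vol}({\cal B}\cap H)$. The
Rogers--Shephard inequality \cite{RS} states that
\[
{\rm vol}({\cal B}\cap H)\,{\rm vol}(\pi{\cal B})
\le\binom{\cal N}{k}{\rm vol}({\cal B})\ ,
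\]
where $\pi$ is the orthogonal projection along $H$. The fraction of
${\cal B}$ with $\|AP\|_{2p}^{2p}\ge y$ is thus at most
$\exp(-\Lambda y+CNr\log(eN/r))$. The same bound holds for $P_0$ with a
larger $C$, because half of the volume of ${\cal B}$ lies at
$|A|\ge1-1/{\cal N}$.

Projectors of rank $r$ have an $\eta$-net in operator norm with at most
$(C/\eta)^{2Nr}$ elements. Let $P'$ project onto the first $r$
eigenvectors of $Q$, and let $P$ be the nearest element of the net.
Since $P-P'$ has rank at most $2r$, we have
$\|A(P-P')\|_{2p}\le2\eta Y_r^{1/2p}$. Therefore
$\|AP\|_{2p}^{2p}\ge(1-8\eta)Y_r$. Summing over the net gives
\eqref{tail}.

\paragraph{Proof of (c) and of the bounds on $f$, $m$ and $v$.}
Use \eqref{tail} with $\eta=1/16$ and $y=C'r\log(16N/r)$ for a large
$C'$, and sum over $r$. Typically $q_r^p\le C'\log(16N/r)$ for all $r$.
This gives $q_1\le C\log N$ and $\Tr Q^2\le CN$. Then $f\le C$ by
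\eqref{cliff}, and $m\ge c$ by $N\le(\Tr Q)^{2-p}(\Tr Q^2)^{p-1}$. The
bounds $m,v\le1$ follow from H\"older's inequality.

If $\frac1N\sum_a\omega_a^2\le\epsilon$, the arithmetic-geometric mean
inequality gives $\Delta^2\le(4\epsilon)^{N(N-1)/2}$. On the other hand,
$\Delta\ge e^{-CN^2}$ near the equally spaced vector, on a fraction at
least $e^{-CN\log N}$ of the sphere. Taking $\epsilon$ small gives
$v\ge c$.

For $p>1$ we have
$\sum_a(\omega_a-\bar\omega_a)^2\le N(\log N)^{2-2p}=o(N)$. For $p=1$,
$\omega$ is a centered and normalized Gaussian $\beta$ ensemble. Its
empirical distribution tends to the semicircle of variance one
\cite{AGZ}. Since $\frac1N\sum_a\omega_a^2=1$ exactly, the components
beyond $\log N$ again contribute $o(N)$.

Finally, $\omega_N-\omega_1\ge1$ implies
$K_\omega\ge4\sum_i|(A_i)_{1N}|^2$. Under $\gamma$, the 18 real
variables in $(A_i)_{1N}$ have a log-concave density, whose covariance
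is a multiple of the identity and at least $c/N$. An isotropic
log-concave density in a fixed dimension is bounded by a constant, so
this density is at most $CN^9$. Since $|x|^{-4}$ is locally integrable
in 18 dimensions, the average of $K_\omega^{-2}$ under $\gamma$ is at
most $N^C$. The same holds under $P_0$, because $|A|$ and $A/|A|$ are
independent.

\end{document}
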